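\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathsf{E}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\Bk}{\mathscr{B}}
\newcommand{\Rk}{\mathscr{R}}
\newcommand{\Mk}{\mathscr{M}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Sh}{\hat S}
\newcommand{\Ph}{\hat P}
\newcommand{\fro}[1]{\|#1\|_{\mathrm F}}
\newcommand{\nuc}[1]{\|#1\|_{*}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sr}{\mathsf{s}}
\newcommand{\pre}{\mathsf{p}}

\title{Universal Graph Compression:\\ Individual Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Real networks are often well summarized by block models, but they are not generated by them. This paper therefore studies lossless compression of an \emph{arbitrary} labeled graph. The benchmark is the negative log-likelihood of the best stochastic block model with $k$ communities, where both the communities and the edge probabilities are chosen in hindsight. We construct a deterministic polynomial-time compressor that exceeds this benchmark by $O(kn)$ bits, for every graph on $n$ vertices and for all $k$ simultaneously. Nothing is assumed about the density, the community sizes or the edge probabilities. This answers, for block-model compressors, the individual graph question of Bhatt, Wang, Wang, and Wang. The order in $n$ is optimal for every fixed $k\ge2$. Under the Kesten--Stigum conjecture, no polynomial-time compressor improves the linear dependence on $k$, although exhaustive search attains $\log k$. The compressor does not find the best partition, and we show that the benchmark is NP-hard to approximate within $n^{2-\epsilon}$ under randomized reductions. Instead, it solves a convex program in the square roots of the edge probabilities and describes the solution by a rounding scheme that is insensitive to the singularity of the logarithm. The same compressor competes with degree-corrected and mixed-membership models, and has expected redundancy $O(kn)$ on every stochastic block model.
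\end{abstract}

\section{Introduction}
\IEEEPARstart{L}{arge} networks are compressible in part because their vertices fall into groups that connect in similar ways. Users of a social platform form communities, web pages belong to sites, and proteins act in modules. The stochastic block model (SBM) turns this observation into a code: describe the groups, describe the edge density between each pair of groups, and encode the edges with those densities. The length of this code is also a standard criterion for deciding whether a network has community structure at all~\cite{RB,Peixoto,Reittu}. Many other approaches to graph compression are surveyed in~\cite{BH}.

Optimality theorems for graph compressors usually assume that the input is drawn from a random graph model. For sequences, such assumptions were removed long ago. The Lempel--Ziv algorithm is efficient and, on every individual sequence, does asymptotically as well as the best finite-state compressor~\cite{ZL}. Bhatt, Wang, Wang, and Wang~\cite{BWWW} gave an efficient compressor that is universal for random graphs from SBMs. They closed by asking for a theory of individual graphs, in which performance is measured against a class of compressors. In this paper, we develop such a theory for the class of all block-model compressors.

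Without a bound on computation the problem is easy. One tries all $k^n$ labelings and pays about $n\log k$ to name the best one. An efficient compressor faces two challenges. First, the best labeling is hard to find even very roughly, so the encoder has to use models outside the class with which it competes, and it has to pay for describing them. Second, the logarithmic loss is unbounded. A single graph can contain dense blocks, blocks with a few edges, and empty blocks. An error in a probability that is harmless in one block is expensive in another, and the encoder does not know where the blocks are.

We meet both challenges by working with the \emph{square roots} of the edge probabilities. In these coordinates the loss is strongly convex at every density. It is not smooth, but we show that it behaves as if it were: unbiased noise in the square roots costs only a constant times its variance, provided that the decoder adds a matching floor after squaring. As a result, a penalty of order $\sqrt n$ times the nuclear norm pays for describing a matrix of square roots. Strong convexity then gives a dichotomy. Either the penalized solution is near the best block model and has a short description, or it fits the graph so much better that the gain pays for a longer one.

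{\bf Notation.} Throughout, $n\ge2$ and $k\in[n]=\{1,\dots,n\}$. Logarithms are natural, and the length $\ell(\cdot)$ of a binary string is measured in nats, that is, as $\log 2$ times its number of bits. The constants in $O(\cdot)$ are absolute. We write $J$ for the all-one matrix, $S\circ S$ for the entrywise square, and $\sqrt P$ for the entrywise square root. If $S$ has singular values $\sigma_1\ge\sigma_2\ge\cdots$, then $\fro S^2=\sum_l\sigma_l^2$, $\nuc S=\sum_l\sigma_l$, and $S_{[k]}$ is a singular value decomposition of $S$ truncated after $k$ terms. The matrix $S_{[k]}$ is a closest matrix of rank at most $k$ in both norms. We put $\tau_k(S)=\nuc{S-S_{[k]}}=\sum_{l>k}\sigma_l$.

\subsection{Problem Setup}
{\bf Compressors and regret.} Let $\mathcal A_n$ be the set of adjacency matrices of simple graphs on $[n]$. A compressor $C$ is, for each $n$, a prefix code on $\mathcal A_n$. A symmetric matrix $P\in[0,1]^{n\times n}$ defines a distribution on $\mathcal A_n$ with independent edges. Its ideal code length is
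\[
 L(A;P)=-\sum_{i<j}\bigl(A_{ij}\log P_{ij}+(1-A_{ij})\log(1-P_{ij})\bigr),
\]
with $0\log0=0$. The \emph{regret} of $C$ against a family $\mathscr P$ of such matrices is
\[
 R_n(C,\mathscr P)=\max_{A\in\mathcal A_n}\Bigl(\ell(C(A))-\inf_{P\in\mathscr P}L(A;P)\Bigr).
\]
For a random graph $A$, the \emph{redundancy} of $C$ is $\E[\ell(C(A))]-H(A)$.

{\bf Block models.} The family $\Bk_k$ consists of all matrices $P_{ij}=W_{x_ix_j}$, where $x\in[k]^n$ and $W\in[0,1]^{k\times k}$ is symmetric. Our main benchmark is
\[
 L_k(A)=\min_{P\in\Bk_k}L(A;P).
\]
It charges nothing for $x$ and $W$. It is therefore at most the length of any two-part, Bayesian mixture or normalized maximum likelihood code built on $\Bk_k$.

{\bf Richer models.} The mixed-membership family $\Mk_k$~\cite{ABFX} consists of the matrices $P_{ij}=\pi_i^TW\pi_j$, with $W$ as above and each $\pi_i$ a probability vector on $[k]$. The family $\Rk_k$ consists of all $P$ such that $\sqrt P$ and $\sqrt{J-P}$ have rank at most $k$. Both contain $\Bk_k$. For a binary matrix $Y$ and a nonnegative matrix $Q$, define the Poisson loss
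\begin{equation}\label{eq:F}
 F_Y(Q)=\sum_{i,j\in[n]}\bigl(Q_{ij}-Y_{ij}\log Q_{ij}\bigr).
\end{equation}
The negative maximum log-likelihood of the degree-corrected block model of Karrer and Newman~\cite{KN} is
\[
 L^{\rm dc}_k(A)=\min\bigl\{\tfrac12F_A(\Lambda):\ \Lambda_{ij}=\theta_i\theta_jW_{x_ix_j},\ x\in[k]^n,\ \theta\ge0,\ W=W^T\ge0\bigr\},
\]
where the inequalities are entrywise.

\subsection{Literature on redundancy and regret}
In the stochastic setting, graph compression has been studied for Erd\H os--R\'enyi structures~\cite{CS}, for SBMs with known parameters~\cite{Abbe}, and universally under local weak convergence and sparse graphon convergence~\cite{DA1,DA2}. The work closest to ours is~\cite{BWWW}. For a bounded number of communities and edge probabilities of order $f(n)$, its polynomial-time compressor has redundancy $O(n^2f(n))$ when $n^{-2+\epsilon}\le f(n)=o(1)$, and $O(n^2/\sqrt{\log n})$ when $f(n)$ is constant. These are bounds in expectation. For fixed $k$, the Krichevsky--Trofimov mixture has logarithmic redundancy~\cite{CL}, but it involves a sum over all labelings.

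Worst-case regret goes back to Shtarkov~\cite{Shtarkov}. The efficient worst-case methods nearest to our problem come from online matrix prediction~\cite{HKS,Christiano}. They need bounded or Lipschitz losses, and over $\binom n2$ entries their bounds are of order at least $n^{3/2}$. To our knowledge, no published polynomial-time compressor was known to have regret $o(n^{3/2})$, even against $\Bk_2$. There is also a large literature on estimating a low-rank mean matrix from random data. Its guarantees are in the Frobenius norm~\cite{KLT,Xu} or in the $\ell_1$ norm~\cite{JO}, or they assume means bounded away from zero~\cite{DPBW,CX}.

Several of our ingredients have a history. Penalized likelihood in the square root of a density is due to Good and Gaskins~\cite{GG}, and square-root entropy is used in~\cite{JPR} to bound minimax regret without regard to computation. Proposition~\ref{prop:relax} is a deterministic relative of the nuclear norm oracle inequalities in~\cite{KLT}. Turning a norm penalty into a code length by Maurey's sampling argument~\cite{Pisier} is an idea of Barron and coauthors; see~\cite{CB}. Running approximate $k$-means on a denoised matrix is standard in spectral clustering~\cite{LR}, and the use of a compressor as a distinguisher goes back to Yao~\cite{Yao}. What we add is a rounding scheme whose cost does not depend on the data or on how small the probabilities are, and an accounting in which the gain in fit pays for the description.

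\subsection{Contribution and organization}
Our first contribution is a polynomial-time compressor with regret $O(kn)$ against $\Bk_k$, together with regret bounds for the richer models. The second is a set of lower bounds. Under the Kesten--Stigum conjecture, they show that the best regret attainable in polynomial time has order $kn$ for each fixed $k\ge2$, with constants independent of $k$. The third is a pair of consequences for random graphs, on redundancy and on estimation.

Section~\ref{sec:main} describes the compressor and states the theorems. Section~\ref{sec:ideas} derives the upper bounds from three propositions, which are proved in Section~\ref{sec:proofs}. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:stoch} treats random graphs. Section~\ref{sec:alt} explains why more direct methods fail, and Section~\ref{sec:conc} lists open questions.

\section{Main Results}\label{sec:main}
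The codeword has two parts. A \emph{preamble} describes a matrix $\Ph$ of edge probabilities, and an arithmetic code describes the graph under $\Ph$. In general $\Ph$ is not a block model.

\subsection{Algorithm: Individual Graph Compressor}\label{sec:alg}
Let $\lambda=c_0\lceil\sqrt n\rceil$, where $c_0$ is the absolute constant of Proposition~\ref{prop:residual}, and let
\[
 \Dom=\bigl\{S\in\mathbb R^{n\times n}:\ S=S^T,\ \fro S\le2n,\ S_{ij}\ge1/n\text{ for all }i,j\bigr\}.
\]
Given $A\in\mathcal A_n$ with degrees $d_1,\dots,d_n$, let $Y^1=A$ and $Y^0=J-I-A$ record the edges and the non-edges. The compressor $C^\star$ applies the first three steps below to each $Y\in\{Y^0,Y^1\}$.
\begin{itemize}
\item {\bf Square-root relaxation.} Compute a rational $\Sh\in\Dom$ that minimizes
\begin{equation}\label{eq:G}
 G(S)=F_Y(S\circ S)+\lambda\nuc S=\fro S^2-2\sum_{i,j}Y_{ij}\log S_{ij}+\lambda\nuc S
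\end{equation}
over $\Dom$ up to an additive error of $1$.

\item {\bf Reference matrix.} Describe a matrix $B$ of rank at most $k$ that approximates $\Sh$. A \emph{block reference} is found by clustering the rows of $\Sh$ with integer vertex weights $w_i$. A \emph{spectral reference} is found by rounding $\Sh_{[k]}$. Both are constructed in Proposition~\ref{prop:reference}.

\item {\bf Residual description.} Describe $\Sh-B$ approximately by a string $\sr$ that lists integers $T$, $a_i$, $b_j$, $\alpha_{ti}$ and $\beta_{tj}$, where $i,j\in[n]$ and $1\le t\le r=\lceil T/\sqrt n\rceil$. They are chosen in Proposition~\ref{prop:residual}. With $\gamma_{ij}=Ta_ib_j/n>0$, the string defines
\begin{equation}\label{eq:Q}
 Q_{ij}=\Bigl(B_{ij}+\frac{\gamma_{ij}}r\sum_{t=1}^r\alpha_{ti}\beta_{tj}\Bigr)^2+72\,\nu_{ij},
 \qquad \nu_{ij}=\frac{200\,\gamma_{ij}^2}{r}.
\end{equation}

\item {\bf Probability assignment and arithmetic coding.} Let $Q^0$ and $Q^1$ be the matrices obtained from $Y^0$ and $Y^1$. Put
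\begin{equation}\label{eq:Phat}
 \Ph_{ij}=\frac{Q^1_{ij}+Q^1_{ji}}{Q^0_{ij}+Q^0_{ji}+Q^1_{ij}+Q^1_{ji}},
\end{equation}
and encode $A$ by an arithmetic prefix code of length at most $L(A;\Ph)+2\log2$.

\item {\bf Model selection.} For each $k\in[n]$ form three candidates. The \emph{block candidate} uses block references with all $w_i=1$. The \emph{spectral candidate} uses spectral references. The \emph{degree-corrected candidate} uses a block reference with $w_i=\lceil\sqrt{d_i}\rceil$ for $Y^1$, and simply sets $Q^0=J$. The preamble $\pre$ of a candidate lists its type, the number $k$, the references and the residual strings. Output the shortest of the $3n$ codewords.
\end{itemize}
Every field of the preamble is self-delimiting. The decompressor reads the preamble, evaluates~\eqref{eq:Q} and~\eqref{eq:Phat} in exact rational arithmetic, and runs the arithmetic decoder. Hence $C^\star$ is a prefix code.

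\begin{rem}[Complexity]\label{rem:tools}
We use four standard deterministic tools.
\begin{enumerate}
\item The ellipsoid method minimizes a convex function that can be evaluated to any precision in polynomial time over a well-bounded convex body with a separation oracle~\cite{GLS}. This computes $\Sh$ in polynomial time, since $G$ is convex and $n^{O(1)}$-Lipschitz on $\Dom$, and $\Dom$ contains the ball of symmetric matrices of radius $1/2$ around $J$.
\item The factors of a singular value decomposition of a rational matrix can be approximated within $\delta$ in time polynomial in the input length and $\log(1/\delta)$; see~\cite{PC}.
\item There is an absolute constant $c_1\ge1$ and a polynomial-time algorithm that, given $k$ and a list of rational points in any dimension, returns $k$ centers whose sum of squared distances ($k$-means cost) is at most $c_1$ times the optimum. One restricts the centers to the input points, which loses a factor of two, and applies~\cite{JV} or~\cite{ANSW}.
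\item For $q\le8$, a family of $n^{O(1)}$ $q$-wise independent uniform strings of $O(\log n)$ bits each can be generated from $O(\log n)$ uniform bits, by evaluating a random polynomial of degree less than $q$ over a field of characteristic two~\cite{ABI}.
\end{enumerate}
\end{rem}

\subsection{Theoretical performance}
In the following statements $c$ is an absolute constant.

\begin{thm}[Regret against block models]\label{thm:block}
The compressor $C^\star$ and its decompressor run in deterministic polynomial time. For every $n\ge2$, every $A\in\mathcal A_n$ and every $k\in[n]$,
\[
 \ell(C^\star(A))\le L_k(A)+ckn .
\]
\end{thm}

\begin{rem}
The overhead does not depend on the number $m$ of edges. Along any sequence of graphs with $m/n\to\infty$, the excess length per edge over the best block model with $k=o(m/n)$ communities tends to zero. The degree of the polynomial running time does not depend on $k$.
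\end{rem}

\begin{thm}[Regret against richer models]\label{thm:rich}
For every $A\in\mathcal A_n$ with average degree $\bar d$ and every $k\in[n]$, the following hold.
\begin{enumerate}
\item[(a)] $\ell(C^\star(A))\le L_k^{\rm dc}(A)+\frac n2\log(1+\bar d)+ckn$.
\item[(b)] For every symmetric $P\in[0,1]^{n\times n}$,
\[
 \ell(C^\star(A))\le L(A;P)+ckn\log n+c\sqrt n\,\bigl(\tau_k(\sqrt P)+\tau_k(\sqrt{J-P})\bigr).
\]
In particular, $R_n(C^\star,\Rk_k)\le ckn\log n$.
\item[(c)] $R_n(C^\star,\Mk_k)\le n(c\log n)^{2k+1}$.
\end{enumerate}
\end{thm}

Our computational lower bound uses a special case of the conjecture of Decelle, Krzakala, Moore, and Zdeborov\'a~\cite{DKMZ}. Fix $k\ge2$ and a rational $d>0$. Let $\Pp_0$ be the Erd\H os--R\'enyi law with edge probability $d/n$. Let $\Pp_1$ be the SBM with independent uniform labels in $[k]$, $W_{aa}=0$, and $W_{ab}=\frac{dk}{(k-1)n}$ for $a\ne b$. Its Kesten--Stigum threshold is $d=(k-1)^2$.

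\begin{conj}[Kesten--Stigum]\label{conj:KS}
If $d<(k-1)^2$, then no polynomial-time test accepts with probability $o(1)$ under $\Pp_0$ and with probability $1-o(1)$ under $\Pp_1$.
\end{conj}

The \emph{one-sided form} of the conjecture replaces $1-o(1)$ by any probability bounded away from zero. Low-degree evidence for the conjecture is given in~\cite{HS,BBKMW}, and~\cite{Li} explains why such evidence also predicts the one-sided form.

\begin{thm}[Lower bounds]\label{thm:lower}
Let $C$ be any compressor.
\begin{enumerate}
\item[(a)] $R_n(C,\Bk_k)\ge n\log k-\log k!$.
\item[(b)] If $2k+1\le n$, then $R_n(C,\Rk_{2k+1})\ge\frac k2\lfloor\frac n2\rfloor\log\bigl(\frac12\lfloor\frac n{2k}\rfloor\bigr)$.
\item[(c)] Suppose that $C$ is computable in polynomial time, and fix $k\ge2$. Under Conjecture~\ref{conj:KS},
\[
 \limsup_{n\to\infty}\frac{R_n(C,\Bk_k)}n\ge\frac{(k-1)^2}{2k}.
\]
Under its one-sided form, for $A\sim\Pp_1$,
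\[
 \sup_{d<(k-1)^2}\ \limsup_{n\to\infty}\frac{\E[\ell(C(A))]-H(A)}n\ge\frac{(k-1)^2}{2k}-\log k.
\]
\end{enumerate}
\end{thm}

\begin{rem}
Exhaustive search has regret $n\log k+O(k^2\log n)$ against $\Bk_k$, since it need only send the labels and the edge counts of the blocks. So the conjectural price of efficiency is the replacement of $\log k$ by $k$. Against $\Rk_k$ there is no such price: by part (b), $C^\star$ is minimax optimal among all compressors for $3\le k\le n^{1-\epsilon}$ and large $n$, up to a factor depending only on $\epsilon$.
\end{rem}

For random graphs, let $D(P^\circ\|P)$ be the Kullback--Leibler divergence between the graph distributions defined by $P^\circ$ and $P$, and let
\[
 \mathrm{Hel}^2(P^\circ,P)=\sum_{i<j}\Bigl[\bigl(\sqrt{P^\circ_{ij}}-\sqrt{P_{ij}}\bigr)^2+\bigl(\sqrt{1-P^\circ_{ij}}-\sqrt{1-P_{ij}}\bigr)^2\Bigr].
\]

\begin{thm}[Redundancy and estimation]\label{thm:stoch}
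Let $P^\circ$ be any random symmetric matrix with entries in $[0,1]$. Given $P^\circ$, let $A$ have independent edges with these probabilities. Put
\[
 \Gamma=\E\Bigl[\min_{k\in[n]}\ \min_{P\in\Bk_k}\bigl(D(P^\circ\|P)+ckn\bigr)\Bigr].
\]
Then $\E[\ell(C^\star(A))]-H(A)\le\Gamma$. Moreover, there is a deterministic polynomial-time estimator $\tilde P=\tilde P(A)$, not depending on the model, with $\E[\mathrm{Hel}^2(P^\circ,\tilde P)]\le\Gamma$. For every SBM with $k$ communities, $\Gamma\le ckn$.
\end{thm}

\begin{rem}
For bounded $k$, Theorem~\ref{thm:stoch} replaces the redundancy bounds $O(n^2f(n))$ and $O(n^2/\sqrt{\log n})$ of~\cite{BWWW} by $O(n)$. This is an improvement whenever the average degree diverges. When the average degree vanishes, the bound of~\cite{BWWW} is smaller, and one extra bit selects the better of the two codes.
\end{rem}

\section{Main Ideas in Establishing the Regret Bounds}\label{sec:ideas}
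This section states one proposition for each of the first three steps of the compressor and deduces Theorems~\ref{thm:block} and~\ref{thm:rich}. Throughout, $Y$ is a symmetric binary $n\times n$ matrix.

\subsection{Square-Root Relaxation}
The solution of the convex program fits $Y$ nearly as well as any low-rank competitor. More importantly, it does so with two terms to spare.

\begin{prop}[Relaxation]\label{prop:relax}
Let $\Sh\in\Dom$ minimize~\eqref{eq:G} up to an error of $1$. For every $k\in[n]$ and every symmetric nonnegative $S$ with $\fro S\le n$,
\[
 F_Y(\Sh\circ\Sh)+\lambda\tau_k(\Sh)+\tfrac18\fro{\Sh-S}^2\le F_Y(S\circ S)+\lambda\tau_k(S)+O(kn).
\]
\end{prop}

\subsection{Describing a Matrix at the Price of Its Nuclear Norm}
The next proposition bounds the length of the residual string and the loss of fit together. It holds for all matrices in $\Dom$, so its constant does not depend on $\lambda$, and the definition of $\lambda$ is not circular.

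\begin{prop}[Residual description]\label{prop:residual}
There is an absolute positive integer $c_0$ with the following property. Given $Y$, a rational $\Sh\in\Dom$ and a rational $B$ with $\fro B\le3n$, one can compute in deterministic polynomial time a self-delimiting string $\sr$ such that the matrix $Q$ in~\eqref{eq:Q} satisfies
\[
 F_Y(Q)+4\ell(\sr)\le F_Y(\Sh\circ\Sh)+c_0\bigl(\sqrt n\,\nuc{\Sh-B}+n\bigr).
\]
\end{prop}

\subsection{Reference Matrices}
The leading singular values of $\Sh$ are too large to be sent at this price. The reference matrix removes them. A constant-factor approximation is enough, and this is why the hardness of exact clustering does no harm.

\begin{prop}[References]\label{prop:reference}
Given a rational $\Sh\in\Dom$ and $k\in[n]$, one can compute in deterministic polynomial time a self-delimiting description of a rational matrix $B$, of rank at most $k$ and with $\fro B\le3n$, of either of the following kinds.
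\begin{enumerate}
\item[(a)] (Block reference.) Given also $w\in\{0,\dots,n\}^n$ with average $\bar w$, the description has length at most $n\log(1+\bar w)+O(kn)$, and
\[
 \fro{\Sh-B}\le2\sqrt{c_1}\,\fro{\Sh-S}+2\sqrt{kn}
\]
for every $S$ of the form $S_{ij}=w_iw_jM_{x_ix_j}$ with $x\in[k]^n$ and $M\in\mathbb R^{k\times k}$.
\item[(b)] (Spectral reference.) The description has length $O(kn\log n)$, and $\fro{\Sh_{[k]}-B}\le1$.
\end{enumerate}
\end{prop}

\subsection{Proof of Theorem~\ref{thm:block}}
We begin with two lemmas. The first spends the spare terms of Proposition~\ref{prop:relax} on the cost in Proposition~\ref{prop:residual}.

\begin{lem}\label{lem:pay}
Let $\Sh$ and $S$ be as in Proposition~\ref{prop:relax}, and put $\Delta=\fro{\Sh-S}$. Let $B$ be a reference of rank at most $k$ with
\begin{equation}\label{eq:close}
 \fro{\Sh_{[k]}-B}=O\bigl(\Delta+\sqrt{kn}\bigr).
\end{equation}
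Then the output of Proposition~\ref{prop:residual} satisfies
\[
 F_Y(Q)+4\ell(\sr)\le F_Y(S\circ S)+\lambda\tau_k(S)+O(kn).
\]
If $S$ has rank at most $k$, then~\eqref{eq:close} follows from $\fro{\Sh-B}=O(\Delta+\sqrt{kn})$.
\end{lem}
\begin{proof}
The matrix $\Sh_{[k]}-B$ has rank at most $2k$, so $\nuc{\Sh-B}\le\tau_k(\Sh)+\sqrt{2k}\,\fro{\Sh_{[k]}-B}$. Since $c_0\sqrt n\le\lambda$, Proposition~\ref{prop:residual} and then Proposition~\ref{prop:relax} give
\begin{align*}
 F_Y(Q)+4\ell(\sr)&\le F_Y(\Sh\circ\Sh)+\lambda\tau_k(\Sh)+O\bigl(\sqrt{kn}\,\Delta+kn\bigr)\\
 &\le F_Y(S\circ S)+\lambda\tau_k(S)-\tfrac18\Delta^2+O\bigl(\sqrt{kn}\,\Delta+kn\bigr).
\end{align*}
The sum of the last two terms is at most $O(kn)$ for every value of $\Delta$. For the final claim, note that $\fro{\Sh-\Sh_{[k]}}\le\Delta$ when $S$ has rank at most $k$.
\end{proof}

The second lemma passes from the Poisson loss to code lengths.

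\begin{lem}\label{lem:poisson}
For positive $Q^0,Q^1$ and $\Ph$ as in~\eqref{eq:Phat},
\begin{equation}\label{eq:p1}
 2L(A;\Ph)\le F_{Y^0}(Q^0)+F_{Y^1}(Q^1)-n(n-1).
\end{equation}
For every symmetric $P\in[0,1]^{n\times n}$,
\begin{equation}\label{eq:p2}
 F_{Y^0}(J-P)+F_{Y^1}(P)=2L(A;P)+n^2.
\end{equation}
\end{lem}
\begin{proof}
The function $F_Y$ is convex and invariant under transposition. Replacing each $Q$ by $(Q+Q^T)/2$ therefore does not increase the right side of~\eqref{eq:p1}, and it leaves $\Ph$ unchanged. For symmetric $Q^0,Q^1$, the inequality $\log z\le z-1$ gives
\[
 2L(A;\Ph)=\sum_{i\ne j}\Bigl(\log(Q^0_{ij}+Q^1_{ij})-\log Q_{ij}^{A_{ij}}\Bigr)
 \le\sum_{i\ne j}\Bigl(Q^0_{ij}+Q^1_{ij}-1-\log Q_{ij}^{A_{ij}}\Bigr),
\]
where the superscript $A_{ij}$ selects $Q^0$ or $Q^1$. Adding the positive diagonal entries proves~\eqref{eq:p1}. Identity~\eqref{eq:p2} follows from~\eqref{eq:F}, because $Y^0$ and $Y^1$ have zero diagonals.
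\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:block}]
The running time follows from Remark~\ref{rem:tools} and Propositions~\ref{prop:residual} and~\ref{prop:reference}. Fix $P\in\Bk_k$ and consider the block candidate for $k$. The matrices $S^1=\sqrt P$ and $S^0=\sqrt{J-P}$ are symmetric and nonnegative, have Frobenius norm at most $n$, and have the form in Proposition~\ref{prop:reference}(a) with all $w_i=1$. In particular their rank is at most $k$. Lemma~\ref{lem:pay} applies to both, and gives
\[
 F_{Y^e}(Q^e)+4\ell(\sr^e)\le F_{Y^e}(S^e\circ S^e)+O(kn),\qquad e=0,1.
\]
The rest of the preamble has length $O(kn)$. Adding the two inequalities and using Lemma~\ref{lem:poisson}, we obtain
\begin{equation}\label{eq:twice}
 L(A;\Ph)+2\ell(\pre)\le L(A;P)+O(kn).
\end{equation}
The codeword has length at most $\ell(\pre)+L(A;\Ph)+2\log2$, and the theorem follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rich}}
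\begin{proof}
(a) Fix $x\in[k]^n$. Let $e_{ab}=\sum_{x_i=a,\,x_j=b}A_{ij}$ and $\kappa_a=\sum_be_{ab}=\sum_{x_i=a}d_i$. For this labeling, the minimum in the definition of $L^{\rm dc}_k$ is attained at $\Lambda=S\circ S$, where~\cite{KN}
\[
 S_{ij}=\sqrt{d_id_j}\,M_{x_ix_j},\qquad M_{ab}=\sqrt{e_{ab}/(\kappa_a\kappa_b)},
\]
and $0/0=0$. This $S$ has rank at most $k$, and $\fro S^2=\sum_{a,b}e_{ab}\le n^2$.

Let $w_i=\lceil\sqrt{d_i}\rceil$ and $S'_{ij}=w_iw_jM_{x_ix_j}$. If $d_id_j=0$, then $S'_{ij}=S_{ij}=0$. Otherwise
\[
 0\le w_iw_j-\sqrt{d_id_j}\le w_j+\sqrt{d_i}\le2\sqrt{d_j}+\sqrt{d_i}.
\]
For each $i$ with $d_i>0$ we have $\sum_jd_jM_{x_ix_j}^2=\sum_be_{x_ib}/\kappa_{x_i}=1$. Hence $\fro{S'-S}\le3\sqrt n$. Proposition~\ref{prop:reference}(a), applied to $S'$, shows that the reference of the degree-corrected candidate satisfies $\fro{\Sh-B}=O(\fro{\Sh-S}+\sqrt{kn})$. Since $F_{Y^0}(J)=n^2$, Lemma~\ref{lem:pay} and~\eqref{eq:p1} yield
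\[
 L(A;\Ph)+\ell(\sr)\le\tfrac12F_A(\Lambda)+O(kn).
\]
Finally, $1+\bar w\le2+\sqrt{\bar d}\le\sqrt{5(1+\bar d)}$. So the rest of the preamble has length at most $\frac n2\log(1+\bar d)+O(kn)$.

(b) A spectral reference satisfies~\eqref{eq:close} for every $S$. Repeat the proof of Theorem~\ref{thm:block} for the spectral candidate. The terms $\lambda\tau_k(S^e)$ of Lemma~\ref{lem:pay} now remain, and the references have length $O(kn\log n)$.

(c) If $P\in\Mk_k$, then both $P$ and $J-P$ have the form $N_{ij}=\ip{\pi_i}{v_j}$ with $v_j\in[0,1]^k$. We approximate $\sqrt N$ by a matrix of low rank. Let $\pi_i'$ be $\pi_i$ with the coordinates smaller than $n^{-3}$ set to zero. This changes each $N_{ij}$ by at most $n^{-2}$, and its square root by at most $1/n$. Define the \emph{type} of $i$ by rounding each nonzero coordinate of $\pi_i'$ up to a power of two. There are at most $(3\log_2n+2)^k$ types.

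For rows $i$ of type $u$ we have $u/2\le\pi'_i\le u$. So $\ip{\pi_i'}{v_j}=\ip u{v_j}(1-z_{ij})$, where
\[
 z_{ij}=\ip{u-\pi'_i}{v_j}/\ip u{v_j}\in[0,\tfrac12],\qquad\ip u{v_j}\le2,
\]
again with $0/0=0$. The Taylor polynomial of $\sqrt{1-z}$ of degree $t=\lceil\log_2n\rceil$ has error at most $2^{-t}\le1/n$ on $[0,\frac12]$. After substituting it, the $(i,j)$ entry is a polynomial of degree at most $t$ in the $k$ coordinates of $\pi_i'$, with coefficients depending only on $u$ and $j$. The rows of one type therefore span a space of dimension at most $(t+1)^k$.

Thus $\sqrt N$ is entrywise within $O(1/n)$ of a matrix of rank at most $K=\min\{n,(3\log_2n+2)^k(t+1)^k\}$. The difference has Frobenius norm $O(1)$, so $\tau_K(\sqrt N)=O(\sqrt n)$. Part (b) with $K$ in place of $k$ gives regret $O(Kn\log n)$, which proves the claim.
\end{proof}

\section{Proof of Propositions~\ref{prop:relax}--\ref{prop:reference}}\label{sec:proofs}
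\subsection{Square-Root Relaxation}
\begin{proof}[\bf Proof of Proposition~\ref{prop:relax}]
Put $\Delta=\fro{\Sh-S}$ and $S^+=S+J/n$. Since $\fro{J/n}=\nuc{J/n}=1$, we have $S^+\in\Dom$ and $\fro{S^+}^2\le\fro S^2+2n+1$. The logarithmic term of $G$ does not increase when $S$ is replaced by $S^+$. Hence
\[
 G(S^+)\le G(S)+2n+1+\lambda.
\]
The function $G(S)-\fro S^2$ is convex on $\Dom$. Comparing $\Sh$ with the midpoint of $\Sh$ and $S^+$, we get
\[
 G(\Sh)-1\le G\Bigl(\frac{\Sh+S^+}2\Bigr)\le\frac{G(\Sh)+G(S^+)}2-\frac14\fro{\Sh-S^+}^2 .
\]
Also $\Delta^2\le2\fro{\Sh-S^+}^2+2$. Together these give
\begin{equation}\label{eq:sc}
 G(\Sh)+\tfrac14\Delta^2\le G(S)+2n+\lambda+4.
\end{equation}
The sum of the $k$ largest singular values is a norm, and it is at most $\sqrt k$ times the Frobenius norm. Therefore
\[
 \nuc S-\nuc{\Sh}\le\sqrt k\,\Delta+\tau_k(S)-\tau_k(\Sh).
\]
Substitute this into~\eqref{eq:sc}, and use $\lambda\sqrt k\,\Delta\le\frac18\Delta^2+2k\lambda^2$ and $\lambda^2=O(n)$.
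\end{proof}

\subsection{Describing a Matrix at the Price of Its Nuclear Norm}
The following inequality replaces smoothness of the loss. It says that a floor of the order of the noise variance cancels the damage that the noise does to the logarithm, however small the signal is.

\begin{lem}[Floor inequality]\label{lem:floor}
Let $s,\nu>0$, and let $\xi$ be a real random variable with $\E\xi=0$ and $\E\xi^4\le\nu^2$. Then
\[
 \E\log\bigl((s+\xi)^2+72\nu\bigr)\ge\log s^2 .
\]
\end{lem}
\begin{proof}
By scaling we may take $s=1$. Put $w=72\nu$. By Jensen's inequality it suffices to show $\E[1/((1+\xi)^2+w)]\le1$. This is clear if $w\ge1$. For $w<1$ we claim that, for all real $y$,
\begin{equation}\label{eq:poly}
 \frac1{(1+y)^2+w}\le1-2y+8y^2-\frac w8+\frac{16y^4}w .
\end{equation}
If $|y|>\frac12$, the left side is at most $1/w\le16y^4/w$, and $1-2y+8y^2\ge\frac78>\frac w8$. If $|y|\le\frac12$, write the left side as
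\[
 1-2y+y^2\Bigl(\frac2{1+y}+\frac1{(1+y)^2}\Bigr)-\frac w{(1+y)^2\bigl((1+y)^2+w\bigr)} .
\]
The coefficient of $y^2$ is at most $8$, and the last denominator is at most $\frac94\cdot\frac{13}4<8$. This proves~\eqref{eq:poly}. Since $\E\xi^2\le\nu$, taking expectations gives the bound $1+8\nu-9\nu+\frac29\nu<1$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:residual}]
We factor the residual, sample from the factorization, and then fix the random seed.

\emph{Step 1: Factorization.} Let $X=\Sh-B$, so that $\nuc X\le\sqrt n\,\fro X\le5n^{3/2}$. Choose an integer $T$ with
\[
 \nuc X+\sqrt n\le T\le3\bigl(\nuc X+\sqrt n\bigr).
\]
Then $r=\lceil T/\sqrt n\rceil\le2T/\sqrt n$. Splitting each singular value of $X$ evenly between the two sides gives vectors $U_i,V_j\in\mathbb R^n$ with
\[
 X_{ij}=\frac Tn\ip{U_i}{V_j},\qquad\sum_i\|U_i\|^2=\sum_j\|V_j\|^2=\frac nT\nuc X\le n .
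\]
Choose integers $a_i\in[\|U_i\|+1,\|U_i\|+3]$ and $b_j\in[\|V_j\|+1,\|V_j\|+3]$. Then $\sum_ia_i^2\le20n$ and $\sum_jb_j^2\le20n$. For $\gamma_{ij}=Ta_ib_j/n$ and $\nu_{ij}$ as in~\eqref{eq:Q}, this gives
\begin{equation}\label{eq:nusum}
 \sum_{i,j}\nu_{ij}\le\frac{200\cdot400\,T^2}r=O(T\sqrt n).
\end{equation}

The vectors $U_i/a_i$ and $V_j/b_j$ have norm at most $1-(20n)^{-1/2}$. Let $N=n^{O(1)}$ be a sufficiently large power of two, and move each of their coordinates by at most $2/N$ to a multiple of $1/N$. The resulting vectors $u_i,v_j$ have norm at most $1$, and the matrix
\[
 S'_{ij}=B_{ij}+\gamma_{ij}\ip{u_i}{v_j}
\]
satisfies $|S'_{ij}-\Sh_{ij}|\le n^{-3}$. All these choices have slack, so they can be made from an approximate singular value decomposition. As $\Sh\in\Dom$, we have $S'_{ij}\ge(1-n^{-2})\Sh_{ij}>0$ and $\fro{S'}\le\fro{\Sh}+n^{-2}$. Hence
\begin{equation}\label{eq:Sprime}
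 F_Y(S'\circ S')\le F_Y(\Sh\circ\Sh)+O(1).
\end{equation}

\emph{Step 2: One sample.} Let $g\in\{-1,1\}^n$ have $8$-wise independent uniform coordinates. Let $\theta,\theta'$ be uniform on $\{0,1/N,\dots,(N-1)/N\}$, with $g,\theta,\theta'$ independent. Define
\[
 \alpha_i=\lfloor\ip{u_i}g+\theta\rfloor,\qquad\beta_j=\lfloor\ip{v_j}g+\theta'\rfloor .
\]
The inner products are multiples of $1/N$. So, given $g$, the integers $\alpha_i$ and $\beta_j$ are independent with means exactly $\ip{u_i}g$ and $\ip{v_j}g$. It follows that $\E[\alpha_i\beta_j]=\ip{u_i}{v_j}$.

The eighth moment of $\ip{u_i}g$ is the same as for independent signs, and so it is at most the Gaussian value $105$. Therefore $\alpha_i$, and likewise $\beta_j$, has $L^8$ norm at most $105^{1/8}+1<3$. By the Cauchy--Schwarz and triangle inequalities,
\begin{equation}\label{eq:four}
 \E\bigl(\alpha_i\beta_j-\ip{u_i}{v_j}\bigr)^4\le(9+1)^4=10^4 .
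\end{equation}

\emph{Step 3: Averaging.} The triple $(g,\theta,\theta')$ is a function of a uniform seed of $O(\log n)$ bits. Take $r$ such seeds, $4$-wise independent, and let $\alpha_{ti},\beta_{tj}$ be the integers produced by the $t$th. Then~\eqref{eq:Q} reads
\[
 Q_{ij}=(S'_{ij}+\xi_{ij})^2+72\nu_{ij},\qquad
 \xi_{ij}=\frac{\gamma_{ij}}r\sum_{t=1}^r\bigl(\alpha_{ti}\beta_{tj}-\ip{u_i}{v_j}\bigr).
\]
We have $\E\xi_{ij}=0$. By~\eqref{eq:four} and $4$-wise independence,
\[
 \E\xi_{ij}^4\le\frac{\gamma_{ij}^4}{r^4}\bigl(r+3r(r-1)\bigr)10^4\le\nu_{ij}^2 .
\]
Thus $\E Q_{ij}\le(S'_{ij})^2+73\nu_{ij}$, and Lemma~\ref{lem:floor} gives $\E\log Q_{ij}\ge\log(S'_{ij})^2$. Since $Y$ is nonnegative, \eqref{eq:nusum} and~\eqref{eq:Sprime} imply
\[
 \E F_Y(Q)\le F_Y(\Sh\circ\Sh)+O(T\sqrt n).
\]
Write each integer $z$ of $\sr$ as a sign followed by $|z|$ in unary, using $|z|+2$ bits. As $\E|\alpha_{ti}|$ and $\E|\beta_{tj}|$ are at most $3$, we get $\E\ell(\sr)=O(T+n+rn)=O(T\sqrt n)$.

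\emph{Step 4: Fixing the seed.} Since $r=O(n)$, the whole construction uses $O(\log n)$ random bits. Enumerate their polynomially many values, evaluate $F_Y(Q)+4\ell(\sr)$ within an error of $1$ for each, and keep the best. The value obtained exceeds the mean by at most $2$. Finally, $T\sqrt n\le3(\sqrt n\,\nuc X+n)$, and every constant above is absolute.
\end{proof}

\subsection{Reference Matrices}
\begin{proof}[\bf Proof of Proposition~\ref{prop:reference}]
(a) Let $\Sh_i$ be the $i$th row of $\Sh$. Run the $k$-means algorithm on the list that contains $w_i^2$ copies of $\Sh_i/w_i$ for each $i$ with $w_i>0$. Let $\mu_1,\dots,\mu_k$ be its centers. Let $y_i$ be the index of a center nearest to $\Sh_i/w_i$, and put $y_i=1$ if $w_i=0$.

Let $S_{ij}=w_iw_jM_{x_ix_j}$. The $k$ vectors $(w_jM_{ax_j})_{j\in[n]}$, $a\in[k]$, are centers of cost at most $\sum_{w_i>0}\|\Sh_i-S_i\|^2$, and $S_i=0$ when $w_i=0$. Therefore
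\[
 \sum_{i=1}^n\|\Sh_i-w_i\mu_{y_i}\|^2\le c_1\fro{\Sh-S}^2 .
\]
Let $\Pi$ be the orthogonal projection onto the span of the vectors $(w_i\mathbf 1\{y_i=a\})_{i\in[n]}$, $a\in[k]$. The matrix with rows $w_i\mu_{y_i}$ has its columns in this span, so $\fro{(I-\Pi)\Sh}\le\sqrt{c_1}\,\fro{\Sh-S}$. Since $\Sh$ is symmetric and $\Sh-\Pi\Sh\Pi=(I-\Pi)\Sh+\Pi\Sh(I-\Pi)$,
\[
 \fro{\Sh-\Pi\Sh\Pi}\le2\sqrt{c_1}\,\fro{\Sh-S}.
\]

It remains to quantize. Put $t_a=(\sum_{y_i=a}w_i^2)^{1/2}$. We have $(\Pi\Sh\Pi)_{ij}=w_iw_j\hat M_{y_iy_j}$ for a nonnegative rational matrix $\hat M$, which we take to be zero where $t_at_b=0$. Moreover $\sum_{a,b}t_a^2t_b^2\hat M_{ab}^2=\fro{\Pi\Sh\Pi}^2\le4n^2$. Let $s_a=\max\{1,\lceil t_a\rceil\}$ and $\eta=\lceil\sqrt{n/k}\rceil$, and define
\[
 z_{ab}=\Bigl\lfloor\frac{s_as_b\hat M_{ab}}\eta\Bigr\rfloor,\qquad
 B_{ij}=\frac{\eta\,w_iw_jz_{y_iy_j}}{s_{y_i}s_{y_j}} .
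\]
Then $B$ has rank at most $k$, $\fro B\le2n$, and $\fro{\Pi\Sh\Pi-B}^2\le k^2\eta^2\le4kn$. This proves the stated inequality.

The description lists $y$, $z$ and $w$. The labels take $n\lceil\log_2k\rceil\le kn$ bits. Since $s_a\le2t_a$ whenever $t_a\neq0$, we have $\sum z_{ab}\le\sum z_{ab}^2\le64n^2/\eta^2\le64kn$, so $z$ takes $O(kn)$ bits in unary. For $w$, send $q=\lfloor\log_2(1+\bar w)\rfloor$ in unary. Then send, for each $i$, the last $q$ binary digits of $w_i$ followed by $\lfloor w_i/2^q\rfloor$ in unary. This takes at most $nq+O(n)$ bits.

(b) Write $\Sh_{[k]}=UV^T$, where $U$ and $V$ have $k$ columns, $|U_{il}|\le2n$ and $|V_{jl}|\le1$. Move each entry by at most $n^{-6}$ to a multiple of $n^{-6}$, and let $B$ be the product of the rounded factors. Each of the $2kn$ entries takes $O(\log n)$ bits, and $\fro{\Sh_{[k]}-B}\le nk(2n+2)n^{-6}\le1$.
\end{proof}

\section{Minimax Regret Analysis}\label{sec:lower}
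\begin{proof}[\bf Proof of Theorem~\ref{thm:lower}]
Kraft's inequality $\sum_Ae^{-\ell(C(A))}\le1$ gives Shtarkov's bound
\begin{equation}\label{eq:sht}
 R_n(C,\mathscr P)\ge\log\sum_{A\in\mathcal A_n}\sup_{P\in\mathscr P}e^{-L(A;P)} .
\end{equation}

(a) Every disjoint union of at most $k$ cliques has $L_k(A)=0$, and there are at least $k^n/k!$ such graphs.

(b) Let $s=\lfloor n/(2k)\rfloor$. Choose disjoint vertex sets $V_1,\dots,V_k$ of size $s$ and $V_0$ of size $\lfloor n/2\rfloor$. Let $P_{ij}=P_{ji}=p_{aj}$ for $i\in V_a$, $a\in[k]$ and $j\in V_0$, and let $P$ vanish elsewhere. For all values of the $p_{aj}$, both $\sqrt P$ and $J-\sqrt{J-P}$ have rank at most $2k$, so $P\in\Rk_{2k+1}$. For this subfamily, the sum in~\eqref{eq:sht} is a product of $k\lfloor n/2\rfloor$ factors, each equal to
\[
 \sum_{t=0}^s\binom st\Bigl(\frac ts\Bigr)^t\Bigl(1-\frac ts\Bigr)^{s-t}.
\]
The two end terms equal $1$. The others are at least $\sqrt{s/(8t(s-t))}\ge(2s)^{-1/2}$ by~\cite[Lemma 17.5.1]{CT}. So each factor is at least $\sqrt{s/2}$.

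(c) Fix $d<(k-1)^2$ and put $g=\frac d2\log\frac k{k-1}\ge\frac d{2k}$. For a constant $\delta>0$ with $e^\delta$ rational, consider the polynomial-time test that accepts when
\begin{equation}\label{eq:test}
 \ell(C(A))\le-\log\Pp_0(A)-\delta n .
\end{equation}
By Kraft's inequality, it accepts with probability at most $e^{-\delta n}$ under $\Pp_0$.

Under $\Pp_1$, let $x$ be the labels, $m$ the number of edges, and $N_x$ the number of pairs with different labels. By the law of large numbers, $N_x=(1-\frac1k+o(1))\frac{n^2}2$ and $m=(\frac d2+o(1))n$ in probability. Therefore
\begin{align}
 \log\frac{\Pp_1(A\mid x)}{\Pp_0(A)}&=m\log\frac k{k-1}+(N_x-m)\log\Bigl(1-\frac{dk}{(k-1)n}\Bigr)-\Bigl(\binom n2-m\Bigr)\log\Bigl(1-\frac dn\Bigr)\nonumber\\
 &=(g+o(1))n\label{eq:llr}
\end{align}
in probability. Suppose that $R_n(C,\Bk_k)\le\rho n$ for all large $n$, with $\rho<g$. Then $\ell(C(A))\le-\log\Pp_1(A\mid x)+\rho n$. By~\eqref{eq:llr}, the test with $\delta<g-\rho$ accepts with probability $1-o(1)$ under $\Pp_1$, contrary to Conjecture~\ref{conj:KS}. Letting $d$ increase to $(k-1)^2$ proves the first claim.

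Now suppose that the redundancy under $\Pp_1$ is at most $\rho n$ for all large $n$, and that $0\le\rho<\rho'<g-\log k$. Let $Z=\ell(C(A))+\log\Pp_1(A)$, so that $\E Z\le\rho n$. Kraft's inequality gives $\E e^{-Z}\le1$, and hence $\E\max\{Z,0\}\le\rho n+1$. By Markov's inequality, $Z\le\rho'n$ with probability at least $1-\rho/\rho'-o(1)$. Also $\Pp_1(A)\ge k^{-n}\Pp_1(A\mid x)$. By~\eqref{eq:llr}, the test with $\delta<g-\log k-\rho'$ accepts with probability bounded away from zero under $\Pp_1$. This contradicts the one-sided form. Redundancy is nonnegative, so its $\limsup$ per vertex is at least $g-\log k$ in all cases. Again let $d$ increase to $(k-1)^2$.
\end{proof}

\section{Performance in the stochastic setting}\label{sec:stoch}
\begin{proof}[\bf Proof of Theorem~\ref{thm:stoch}]
Condition on $P^\circ$, and fix $k$ and $P\in\Bk_k$. Then $\E[L(A;P)-L(A;P^\circ)]=D(P^\circ\|P)$, so Theorem~\ref{thm:block} gives
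\[
 \E[\ell(C^\star(A))-L(A;P^\circ)]\le D(P^\circ\|P)+ckn .
\]
Minimize over $k$ and $P$, and average over $P^\circ$. The first claim follows because the average of $L(A;P^\circ)$ is $H(A\mid P^\circ)\le H(A)$.

For the second claim we use the two-part code argument of Barron and Cover~\cite{BC}. Let $P_\pre$ be the matrix described by a preamble $\pre$. Among the $n$ block candidates, let $\tilde\pre$ minimize $L(A;P_\pre)+2\ell(\pre)$, and put $\tilde P=P_{\tilde\pre}$. Condition on $P^\circ$ again. For each fixed $\pre$, the Hellinger affinity factors over the pairs of vertices, and so
\[
 \E\exp\bigl(\tfrac12L(A;P^\circ)-\tfrac12L(A;P_\pre)\bigr)\le\exp\bigl(-\tfrac12\mathrm{Hel}^2(P^\circ,P_\pre)\bigr).
\]
The preambles form a prefix code. Hence
\[
 \E\sum_\pre\exp\bigl(\tfrac12\mathrm{Hel}^2(P^\circ,P_\pre)+\tfrac12L(A;P^\circ)-\tfrac12L(A;P_\pre)-\ell(\pre)\bigr)\le1 .
\]
Keep only the term $\tilde\pre$, and apply Jensen's inequality and then~\eqref{eq:twice}:
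\[
 \E[\mathrm{Hel}^2(P^\circ,\tilde P)]\le\E\bigl[L(A;\tilde P)+2\ell(\tilde\pre)-L(A;P^\circ)\bigr]\le D(P^\circ\|P)+ckn .
\]
Minimize and average as before. For an SBM, $P^\circ\in\Bk_k$ for every value of the labels, so $\Gamma\le ckn$.
\end{proof}

\section{Comparison to alternative methods}\label{sec:alt}
The most natural approach is to search for a good partition and to encode the graph with the fitted block model. This is how description length is minimized in practice~\cite{RB,Peixoto,Reittu}. In the worst case, no efficient search comes anywhere near the bound of Theorem~\ref{thm:block}.

\begin{prop}[Hardness of the benchmark]\label{prop:hard}
Let $\epsilon>0$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time algorithm approximates $L_2(A)$ within an additive error of $n^{2-\epsilon}$ for all large $n$ and all $A\in\mathcal A_n$. In particular, none always finds $P\in\Bk_2$ with $L(A;P)\le L_2(A)+n^{2-\epsilon}$.
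\end{prop}

The proof is in the Appendix. There is no conflict with Theorem~\ref{thm:block}, because that bound is one-sided. The codeword of $C^\star$ can be far shorter than $L_2(A)$, and so its length does not reveal $L_2(A)$.

A second approach is to apply an online matrix predictor~\cite{HKS,Christiano} to the entries one at a time. The known analyses linearize the loss and give bounds that grow like the square root of $n$ times the number of entries. They do not use curvature, which supplies the negative term $-\Delta^2/8$ in Lemma~\ref{lem:pay}.

A third approach is to penalize the nuclear norm of the probabilities or of their logits, as in~\cite{CX,DPBW}. At a small edge probability $p$, the Fisher information is about $1/p$ in the first parametrization and about $p$ in the second. The natural penalty level then varies from block to block, and the blocks are unknown. In the square-root parametrization the quadratic term of~\eqref{eq:G} is the same for every entry, and Lemma~\ref{lem:floor} controls the singular term.

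\section{Concluding Remarks}\label{sec:conc}
We have shown that every graph can be compressed in polynomial time to within $O(kn)$ bits of its best $k$-block model, even though that model is hard to find. Several questions remain. First, our constant and the degree of our running time are large, and we make no claim about practical performance. A compressor with the same regret and with running time nearly linear in the number of edges would be valuable. Second, the matching lower bound in $k$ is conditional and is stated for fixed $k$. The sharp constant is open, as is the best efficient regret when $k$ grows polynomially with $n$. Finally, our encoder reads the whole graph before it writes anything. It would be interesting to attain regret $O(kn)$ by a sequential probability assignment that sees the vertices one at a time.

\appendix[Proof of Proposition~\ref{prop:hard}]
We reduce from the following problem, which is NP-complete by Schaefer's theorem~\cite{Schaefer}: given a list of $4$-tuples of variables, is there an assignment of signs $\pm1$ under which every tuple sums to zero? Give each variable a twin, with the constraint that the two sum to zero. Let $t$ be the total number of variables. Each constraint then reads $\ip uy=0$ for a vector $u\in\mathbb Z_{\ge0}^t$ with $\|u\|_1\le4$. Define
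\[
 K=\sum_uuu^T,\qquad\mu=\operatorname{tr}K,\qquad M=(I-J/t)(I-K/\mu)(I-J/t),\qquad\gamma=\frac1{10^4t\mu}.
\]
The eigenvalues of $M$ lie in $[0,1]$, so its entries lie in $[-1,1]$. Replace each variable by a group of $s$ vertices, put $n=ts$, and let $\tilde M=M\otimes J_s$. Draw $A$ with independent edges from $P=\frac12J+\eta\tilde M$, where $\eta=\eta_0\gamma/t$ and $\eta_0$ is a small absolute constant.

\emph{The likelihood of a labeling.} For $x\in[2]^n$, let $\Pi$ be the projection onto the vectors that are constant on its classes. Let $z$ be a unit vector in this space orthogonal to the all-one vector, with $z=0$ if a class is empty. Put $v(x)=z^T\tilde Mz/s\in[0,1]$. The rows of $\tilde M$ sum to zero, so $\fro{\Pi\tilde M\Pi}=s\,v(x)$.

Let $h$ be the binary entropy function. The entries of $\Pi A\Pi$ are the block averages of $A$. Hence $\frac12\sum_{i,j}h((\Pi A\Pi)_{ij})$ is the optimal loss for $x$ if the diagonal entries are also counted, with weight $\frac12$, as non-edges. Counting them changes the optimal loss by $O(n\log n)$, as one sees by replacing $W$ with $(1-\frac1n)W$.

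With probability $1-o(1)$, the matrix $A-P$ has operator norm $O(\sqrt n)$~\cite[Section 4.4]{Vershynin}. Then $\fro{\Pi(A-P)\Pi}=O(\sqrt n)$ for all $x$. We have
\[
 \Pi A\Pi-\tfrac12J=\eta\,\Pi\tilde M\Pi+\Pi(A-P)\Pi,
\]
and both projected matrices on the right have entries in $[-1,1]$. Also $h(\frac12+y)=\log2-2y^2+O(y^4)$ for $|y|\le\frac12$. It follows that
\begin{equation}\label{eq:L2}
 L_2(A)=\frac{n^2}2\log2-\frac{\eta^2n^2}{t^2}\max_xv(x)^2+O\bigl(\eta^4n^2+n^{3/2}\bigr).
\end{equation}

\emph{The gap.} Let $\bar z_a$ be $s^{-1/2}$ times the sum of $z$ over group $a$. Then $\|\bar z\|\le1$ and the coordinates of $\bar z$ sum to zero, so
\[
 v(x)=\|\bar z\|^2-\frac1\mu\sum_u\ip u{\bar z}^2 .
\]
A satisfying assignment is balanced because of the twins, and it gives $v(x)=1$.

Conversely, suppose that $v(x)>1-\gamma$. Then $\|\bar z\|^2>1-\gamma$, and $|\ip u{\bar z}|\le\sqrt{\gamma\mu}$ for every $u$. The squared deviations of $z$ from its group means sum to $1-\|\bar z\|^2<\gamma$. In each group $a$, choose a vertex $i$ with the smallest deviation and put $y_a=\sqrt s\,z_i$. Then $\|y-\bar z\|\le\sqrt\gamma$, and so
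\[
 |\ip uy|\le5\sqrt{\gamma\mu}=\frac1{20\sqrt t}=:\epsilon_0\quad\text{for every }u,\qquad
 y^*:=\max_a|y_a|>\frac1{2\sqrt t}=10\epsilon_0 .
\]
The vector $y$ takes at most two values. By the twin constraint at a coordinate of modulus $y^*$, these values have opposite signs, and their moduli differ by at most $\epsilon_0$. Hence $y^*|\ip u{\operatorname{sign}y}|\le5\epsilon_0<y^*$. Since $\ip u{\operatorname{sign}y}$ is an integer, it is zero, and $\operatorname{sign}y$ is a satisfying assignment.

Thus $\max_xv(x)^2$ equals $1$ for satisfiable instances and is at most $1-\gamma$ otherwise. For small $\eta_0$, equation~\eqref{eq:L2} places $L_2(A)$ in two known ranges separated by $\Omega(\gamma^3n^2/t^4)-O(n^{3/2})$. This exceeds $3n^{2-\epsilon}$ when $s$ is a sufficiently large polynomial in the size of the instance. An approximation within $n^{2-\epsilon}$ would therefore decide satisfiability with high probability.\hfill$\square$

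\end{document}
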